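\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{proposition}{section}

\def\Z{\mathbb{Z}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\Cord{\mathcal{C}}
\def\J{\mathcal{J}}
\def\PP{\mathcal{P}}
\def\T{\mathcal{T}}
\def\ZZ{\mathcal{Z}}
\def\d{\partial}
\def\wri{\operatorname{wr}}
\def\diag{\operatorname{diag}}

\begin{document}

\title{Framed Knot Contact Homology by Elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ng's theorem that the framed knot DGA is a
knot invariant up to stable tame isomorphism over
$\Z[\lambda^{\pm1},\mu^{\pm1}]$. Braid conjugation and both
stabilizations are instances of one move, the elimination of a
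redundant generator from a presentation. We also give a direct proof
that the degree $0$ homology is the cord algebra.
\end{abstract}

\maketitle

%*********************************************************************
\section{Introduction}
\label{sec:intro}

This paper concerns the foundations of knot contact homology, as
developed by Ng in \cite{Ng1,Ng2,Ng3}. To a braid closing to a knot,
\cite{Ng3} attaches a differential graded algebra over
$\Z[\lambda^{\pm1},\mu^{\pm1}]$, the \textit{framed knot DGA}. The
main theorem there says that, after a correction for framing, the
stable tame isomorphism class of this DGA depends only on the knot. A
companion theorem identifies its degree $0$ homology with the
\textit{cord algebra}. We give new proofs of both, assuming no result
from those papers.

Our model is the knot group. A braid $\beta$ gives the presentation
$\langle m_i \mid m_i=\beta(m_i)\rangle$, and its invariance under
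Markov moves can be checked by Tietze transformations (cf.\
\cite{Wad}). We attach a DGA to any system of equations $y_i=f(y_i)$
of a suitable kind, and prove that a variable absent from the right
side of its own equation can be eliminated without changing the stable
tame isomorphism class. The verification takes five applications of
the Leibniz rule, in which $f$ is arbitrary. Each Markov move then
takes a few lines. For this it helps to perform positive
stabilizations on the right of the braid and negative ones on the left.

The paper is arranged as follows. Section~\ref{sec:defs} recalls the
definitions, states the two theorems, and rewrites the DGA in the form
that we need. Section~\ref{sec:proofs} contains the proofs. The outside
results used are Markov's theorem, the Wirtinger presentation, the
simplest case of the diamond lemma, and the fact that stable tame
isomorphism preserves homology.

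We end the introduction with some comments on earlier work. The
invariance proof in \cite{Ng3} adapts the one in \cite{Ng1}. It passes
to an auxiliary DGA to treat conjugation, and for each Markov move it
lists a separate, lengthy change of variables whose verification is
left to the reader. An extension to transverse knots is proved, again
move by move, in \cite{Ng4}. Invariance also follows from the
holomorphic curve computation of Ekholm, Etnyre, Ng, and Sullivan
\cite{EENS}.

The closest work is that of Berest, Eshmatov, and Yeung \cite{BEY}.
They found that the framed knot DGA is an endomorphism algebra in a
small DG category, built from the braid action of Gelfand, MacPherson,
and Vilonen \cite{GMV}. Up to conventions, the construction in
Section~\ref{ssec:subst} is theirs. They also compute degree $0$
homology algebraically from the knot group, and
Section~\ref{ssec:pfcord} is in the same spirit. Their approach to
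invariance uses homotopy colimits in a model category, and its
conclusion is invariance up to quasi-isomorphism. What is added here is
Proposition~\ref{prop:elim} and the reduction of all the Markov moves
to it, which give stable tame isomorphism and need no homotopical
algebra. The cancellation in Lemma~\ref{lem:cancel} is standard: it
goes back to Chekanov \cite{Che}, and a general form appears in
\cite[Thm.~2.1]{RS}. Related cancellations, of the generators attached
to an arc and a crossing of a diagram, are used by Matsuda \cite{Mat}
for $2$-knots.

%*********************************************************************
\section{The Invariant}
\label{sec:defs}

We describe the invariant in three ways. The first two are from
\cite{Ng3}, and the third is the one used in the proofs. All algebras
are unital algebras over $R=\Z[\lambda^{\pm1},\mu^{\pm1}]$, not assumed
commutative.

\subsection{Homotopy interpretation}

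Let $K\subset S^3$ be an oriented knot with group $\pi$, meridian $m$,
and $0$-framed longitude $l$.

\begin{definition}[{\cite[Def.~2.2]{Ng3}}]
\label{def:cord}
The \textit{cord algebra} $\Cord(K)$ has a generator $[\gamma]$ for
each $\gamma\in\pi$, and relations
\begin{enumerate}
\item $[1]=1+\mu$;
\item $[m\gamma]=[\gamma m]=\mu[\gamma]$ and
$[l\gamma]=[\gamma l]=\lambda[\gamma]$;
\item $[\gamma_1\gamma_2]+[\gamma_1m\gamma_2]=[\gamma_1][\gamma_2]$.
\end{enumerate}
\end{definition}

\subsection{Differential graded algebra interpretation}

Let $\A_n$ be the free algebra on generators $a_{ij}$,
$1\leq i\neq j\leq n$. The braid group $B_n$ acts on $\A_n$ by
automorphisms $\phi_\beta$, where for $i,j\notin\{k,k+1\}$ the map
$\phi_{\sigma_k}$ fixes $a_{ij}$ and sends
\begin{equation}
\label{eq:phi}
\begin{aligned}
a_{ki}&\mapsto -a_{k+1,i}-a_{k+1,k}a_{ki}, &
a_{k+1,i}&\mapsto a_{ki}, & a_{k,k+1}&\mapsto a_{k+1,k},\\
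a_{ik}&\mapsto -a_{i,k+1}-a_{ik}a_{k,k+1}, &
a_{i,k+1}&\mapsto a_{ik}, & a_{k+1,k}&\mapsto a_{k,k+1}.
\end{aligned}
\end{equation}
Regarding $\beta\in B_n$ as an element of $B_{n+1}$, define $n\times n$
matrices $\Phi^L,\Phi^R$ over $\A_n$ by
\[
\phi_\beta(a_{i,n+1})=\sum_j\Phi^L_{ij}\,a_{j,n+1},\qquad
\phi_\beta(a_{n+1,j})=\sum_i a_{n+1,i}\,\Phi^R_{ij}.
\]
Let $\Lambda=\diag(\lambda,1,\dots,1)$, and let $A$ be the matrix whose
$ij$ entry is $a_{ij}$ for $i>j$, $\mu a_{ij}$ for $i<j$, and $-1-\mu$
for $i=j$.

\begin{definition}[{\cite[Def.~2.6]{Ng3}}]
\label{def:DGA}
The \textit{framed knot DGA} of $\beta\in B_n$ is freely generated by
the $a_{ij}$ in degree $0$, the entries of $n\times n$ matrices $B,C$
in degree $1$, and the entries of an $n\times n$ matrix $D$ together
with $e_1,\dots,e_n$ in degree $2$. Its differential is
\begin{align*}
\d B&=(1-\Lambda\Phi^L)A, &
\d D&=B(1-\Phi^R\Lambda^{-1})-(1-\Lambda\Phi^L)C,\\
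\d C&=A(1-\Phi^R\Lambda^{-1}), &
\d e_i&=(B+\Lambda\Phi^LC)_{ii}.
\end{align*}
For $u\in R^\times$, we write $\A(\beta,u)$ for this DGA with $\lambda$
replaced by $u$.
\end{definition}

An \textit{elementary change} of the free generators of a DGA replaces
one generator $x$ by $ux+y$, where $u\in R^\times$ and $y$ has the
degree of $x$ and does not involve $x$. Two DGAs are \textit{tamely
isomorphic} if, after finitely many elementary changes, some bijection
of generators is an isomorphism of DGAs. A \textit{stabilization}
freely adjoins finitely many pairs of generators $x,x'$ with $\d x=x'$.
Two DGAs are \textit{stable tame isomorphic}, written $\simeq$, if they
have tamely isomorphic stabilizations. This is an equivalence relation,
and it preserves the homology algebra \cite{Che,ENS}.

Write $\wri\beta$ for the exponent sum of $\beta$. The main theorem is
the following.

\begin{theorem}[{\cite[Thm.~2.7]{Ng3}}]
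\label{thm:inv}
If the closures of $\beta$ and $\beta'$ are isotopic oriented knots,
then
$\A(\beta',\lambda)\simeq\A(\beta,\lambda\mu^{\wri\beta'-\wri\beta})$.
\end{theorem}

For the second theorem we must say how braids are drawn. Following
\cite[\S\S2.3, 4.3]{Ng3}, we orient the strands from the end of the
braid word toward its beginning. The letter $\sigma_k$ is a
\textit{negative} crossing, whose overstrand is in position $k$ on the
side facing the beginning of the word.

\begin{theorem}[{\cite[Thm.~2.10]{Ng3}}]
\label{thm:cord}
If $\beta$ closes to the knot $K$, then the $R$-algebra
$H_0(\A(\beta,\lambda\mu^{-\wri\beta}))$ is isomorphic to $\Cord(K)$.
\end{theorem}

\noindent These are proved in Sections~\ref{ssec:pfinv}
and~\ref{ssec:pfcord}.

\subsection{Substitution interpretation}
\label{ssec:subst}

Following \cite{BEY}, we factor each of the matrices $A,B,C,D$ as a
column times a row. For a finite set $I$, let
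\[
\PP_I=R\langle v_i,w_i : i\in I\rangle/(v_iw_i=1+\mu).
\]
The rules $v_iw_i\to1+\mu$ shorten words and cannot overlap, so the
words with no subword $v_iw_i$ form an $R$-basis \cite{Ber}. The same
holds after further free letters are adjoined. In particular, the
products $v_iw_j$ with $i\neq j$ freely generate a subalgebra $\A_I$.
Put
\[
V_I=\sum_i\A_Iv_i,\qquad W_I=\sum_iw_i\A_I,
\]
so that $V_IW_I\subset\A_I$.

A \textit{pair} is an element $(v,w)\in V_I\times W_I$ with $vw=1+\mu$;
an example is $y_i=(v_i,w_i)$. A \textit{substitution}
$f\colon\PP_I\to\PP_J$ is an algebra map sending each $y_i$ to a pair.
Any choice of pairs $f(y_i)$ defines one. A substitution carries
$\A_I,V_I,W_I$ into $\A_J,V_J,W_J$, so substitutions can be composed.

\begin{definition}
\label{def:Af}
Let $f\colon\PP_I\to\PP_I$ be a substitution. Form the DGA $\T(f)$ by
freely adjoining to $\PP_I$, placed in degree $0$, letters $r_i,s_i$ of
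degree $1$ and $t_i$ of degree $2$ for $i\in I$, with
\[
\d r_i=v_i-f(v_i),\qquad \d s_i=w_i-f(w_i),\qquad
\d t_i=r_iw_i+f(v_i)s_i.
\]
Let $\A(f)\subset\T(f)$ be the subalgebra generated by
\begin{equation}
\label{eq:gens}
v_iw_j\ \ (i\neq j),\qquad r_iw_j,\qquad v_is_j,\qquad r_is_j,\qquad t_i.
\end{equation}
\end{definition}

Here $\d^2t_i=v_iw_i-f(v_i)f(w_i)=0$. Since $\d r_i\in V_I$ and
$\d s_i\in W_I$, the subalgebra $\A(f)$ is closed under $\d$. Distinct
words in the elements \eqref{eq:gens} are distinct basis words of
$\T(f)$. Thus $\A(f)$ is a DGA with free generators \eqref{eq:gens}.

To obtain substitutions from braids, consider the mutually inverse
elements
\begin{equation}
\label{eq:m}
m_k=w_kv_k-1,\qquad m_k^{-1}=\mu^{-1}w_kv_k-1.
\end{equation}
They preserve $V_I$ under right multiplication and $W_I$ under left
multiplication. So if $g$ is a product of such elements and units of
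$R$, and $(v,w)$ is a pair, then
\[
(v,w)\cdot g=(vg,\,g^{-1}w)
\]
is again a pair. If $f(y_i)=y_j\cdot g$, then $f(m_i)=g^{-1}m_jg$.
Since $v_km_k=\mu v_k$ and $m_kw_k=\mu w_k$, we have
\begin{equation}
\label{eq:twist}
y_k\cdot m_k^{\pm1}=y_k\cdot\mu^{\pm1}.
\end{equation}
This identity will account for the framing correction in
Theorem~\ref{thm:inv}.

Now let $I=\{1,\dots,n\}$. Define mutually inverse substitutions,
fixing the $y_i$ not shown, by
\begin{equation}
\label{eq:psi}
\begin{aligned}
\psi_{\sigma_k}&\colon & y_k&\mapsto y_{k+1}\cdot m_k, &
y_{k+1}&\mapsto y_k,\\
\psi_{\sigma_k^{-1}}&\colon & y_k&\mapsto y_{k+1}, &
y_{k+1}&\mapsto y_k\cdot m_{k+1}^{-1}.
\end{aligned}
\end{equation}
Distant generators commute, and both sides of the remaining braid
relation send $(y_k,y_{k+1},y_{k+2})$ to
$(y_{k+2}\cdot m_{k+1}m_k,\ y_{k+1}\cdot m_k,\ y_k)$. We therefore get
an action $\beta\mapsto\psi_\beta$ of $B_n$. By induction on word
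length,
\begin{equation}
\label{eq:h}
\psi_\beta(y_i)=y_{\tau(i)}\cdot h_i,
\end{equation}
where $\tau$ is the permutation of $\beta$ and $h_i$ is a word in the
$m_k^{\pm1}$. Finally, for $u\in R^\times$, let $\delta_i^u$ be the
substitution sending $y_i$ to $y_i\cdot u$ and fixing the other $y_j$.
It fixes every $m_k$, and so
\begin{equation}
\label{eq:slide}
\psi_\beta\,\delta_i^u=\delta_{\tau(i)}^u\,\psi_\beta.
\end{equation}

\begin{proposition}[{cf.\ \cite[Thm.~5.6]{BEY}}]
\label{prop:same}
Up to multiplying generators by units,
$\A(\beta,u)=\A(\psi_\beta\delta_1^u)$.
\end{proposition}

\begin{proof}
Arrange the $v_i$ and $r_i$ in columns $\mathbf v,\mathbf r$, and the
$w_i$ and $s_i$ in rows $\mathbf w,\mathbf s$. Identify $\A_n$ with
$\A_I$ by $A=-\mathbf{vw}$. That is, $a_{ij}=-v_iw_j$ for $i>j$ and
$a_{ij}=-\mu^{-1}v_iw_j$ for $i<j$. By \eqref{eq:m},
\[
\psi_{\sigma_k}(v_k)=-v_{k+1}-a_{k+1,k}v_k,\qquad
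\psi_{\sigma_k}(w_k)=-w_{k+1}-w_ka_{k,k+1}.
\]
Also $\psi_{\sigma_k}$ sends $v_kw_{k+1}$ to
$v_{k+1}m_kw_k=\mu v_{k+1}w_k$, and $v_{k+1}w_k$ to
$v_km_k^{-1}w_{k+1}=\mu^{-1}v_kw_{k+1}$. These formulas give
\eqref{eq:phi}, so $\psi$ restricts to $\phi$. Applying this with $n+1$
strands, where $\psi_\beta$ fixes $y_{n+1}$, shows that
$\psi_\beta(\mathbf v)=\Phi^L\mathbf v$ and
$\psi_\beta(\mathbf w)=\mathbf w\Phi^R$.

With $\Lambda=\diag(u,1,\dots,1)$, the differential of
$\T(\psi_\beta\delta_1^u)$ is thus
\[
\d\mathbf r=(1-\Lambda\Phi^L)\mathbf v,\qquad
\d\mathbf s=\mathbf w(1-\Phi^R\Lambda^{-1}),\qquad
\d t_i=(\mathbf{rw}+\Lambda\Phi^L\mathbf{vs})_{ii}.
\]
Set $B=-\mathbf{rw}$, $C=-\mathbf{vs}$, $D=\mathbf{rs}$, and
$e_i=-t_i$. The Leibniz rule gives the four formulas of
Definition~\ref{def:DGA}.
\end{proof}

%*********************************************************************
\section{Invariance and Equivalence Proofs}
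\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:inv}}
\label{ssec:pfinv}

We think of $\A(f)$ as attached to the equations $y_i=f(y_i)$. The
following result says that if these equations express some variables in
terms of the others, then we may substitute accordingly and discard
those variables.

\begin{proposition}[Elimination]
\label{prop:elim}
Let $I=J\sqcup N$, and let $f\colon\PP_I\to\PP_I$ be a substitution
that restricts to a substitution $\PP_N\to\PP_J$. Define
$p\colon\PP_I\to\PP_J$ by $p(y_j)=y_j$ for $j\in J$ and $p(y_k)=f(y_k)$
for $k\in N$, and let $f'=pf|_{\PP_J}$. Then $\A(f)\simeq\A(f')$.
\end{proposition}

The proof uses the usual cancellation lemma, which we prove first.

\begin{lemma}
\label{lem:cancel}
Suppose that a DGA $\A$ has free generators $z_1,\dots,z_q$,
$x_1,\dots,x_k$, $\d x_1,\dots,\d x_k$, all of nonnegative degree. Let
$\J$ be the ideal generated by the $x_j$ and $\d x_j$. Then $\A$ is
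tamely isomorphic to a stabilization of $\A/\J$.
\end{lemma}

\begin{proof}
Order the $z_i$ by nondecreasing degree. We alter them in turn, by
elementary changes that are trivial modulo $\J$, so that the subalgebra
$\ZZ_i$ generated by $z_1,\dots,z_i$ is closed under $\d$. At the end,
$\A$ is a stabilization of $\ZZ_q\cong\A/\J$.

Suppose that this has been done up to some $i\geq0$. Let $E$ be the
contractible complex spanned by the $x_j$ and $\d x_j$, and let $\B$ be
the subalgebra generated by $\ZZ_i$ and $E$. Cutting each word at its
first letter from $E$, if it has one, gives a decomposition of
complexes
\[
\B=\ZZ_i\oplus(\ZZ_i\otimes E\otimes\B).
\]
The second summand is acyclic and lies in $\J$. For degree reasons
$\d z_{i+1}$ lies in $\B$. Its component in the second summand is a
cycle, hence equals $\d b$ for some $b$ in that summand. Replace
$z_{i+1}$ by $z_{i+1}-b$, whose differential lies in $\ZZ_i$.
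\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:elim}]
Eliminating one index of $N$ does not change $f(y_k)$ for the other
$k\in N$. By induction we may therefore assume that $N=\{0\}$. Write
$f(y_0)=(v,w)$, so that $v\in V_J$ and $w\in W_J$.

Extend $p$ to $\T(f)\to\T(f')$ by killing $r_0,s_0,t_0$ and fixing
$r_j,s_j,t_j$ for $j\in J$. This is a chain map: it kills
$\d r_0=v_0-v$, $\d s_0=w_0-w$, and $\d t_0$, and for the other letters
the claim is the definition of $f'$.

For $j\in J$ and $i\in I$, the Leibniz rule gives
\begin{align*}
\d(r_0w_j)&=\underline{v_0w_j}-vw_j,\\
\d(v_js_0)&=\underline{v_jw_0}-v_jw,\\
\d t_0&=\underline{r_0w_0}+vs_0,\\
\d(r_0s_i)&=\underline{v_0s_i}-vs_i-r_0(\d s_i),\\
\d(r_js_0)&=-\underline{r_jw_0}+r_jw+(\d r_j)s_0.
\end{align*}
Each generator \eqref{eq:gens} with an index equal to $0$ occurs
exactly once either as an element $x$ being differentiated on the left
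or as an underlined term.

The terms that are not underlined involve underlined generators only
from earlier lines. Indeed, the terms containing $v$ or $w$ involve
none at all, because $v\in V_J$ and $w\in W_J$. The term $r_0(\d s_i)$
lies in $\sum_{k\in I}(r_0w_k)\A_I$, so it involves only those from the
first three lines. The term $(\d r_j)s_0$ lies in
$\sum_{k\in I}\A_I(v_ks_0)$, so it involves only those from the first,
second, and fourth lines.

Working from the last line upward, we can thus replace each underlined
generator by the corresponding $\d x$ through an elementary change. Now
$\A(f)$ is freely generated by the elements $x$, the elements $\d x$,
and the generators \eqref{eq:gens} with all indices in $J$. The chain
map $p$ kills every $x$, hence every $\d x$, and it sends the remaining
generators to the generators of $\A(f')$. Lemma~\ref{lem:cancel}
finishes the proof.
\end{proof}

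\begin{corollary}
\label{cor:cyclic}
For any substitutions $f,g\colon\PP_I\to\PP_I$, we have
$\A(fg)\simeq\A(gf)$.
\end{corollary}

\begin{proof}
Let $I'$ be a second copy of $I$, and regard $f$ as a map
$\PP_I\to\PP_{I'}$ and $g$ as a map $\PP_{I'}\to\PP_I$. Together they
define a substitution from $\PP_{I\sqcup I'}$ to itself. Eliminating
$I'$ from it gives $gf$, and eliminating $I$ gives $fg$.
\end{proof}

In particular, \eqref{eq:slide} shows that
$\A(\psi_\beta\delta_i^u)\simeq\A(\psi_\beta\delta_{\tau(i)}^u)$. If
$\beta$ closes to a knot, then $\tau$ is an $n$-cycle, and
Proposition~\ref{prop:same} gives
\begin{equation}
\label{eq:any}
\A(\beta,u)\simeq\A(\psi_\beta\delta_i^u)\qquad\text{for every }i.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:inv}]
Markov's theorem \cite{Bir} states that braids with isotopic oriented
closures are related by conjugations and by the moves
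$\beta\leftrightarrow\beta\sigma_n^{\pm1}$ for $\beta\in B_n$. We may
replace the negative move by $\beta\leftrightarrow\beta\sigma_0^{-1}$,
where the new strand is added on the left and numbered $0$. Indeed, the
half twist on $n+1$ strands conjugates $\beta\sigma_n^{-1}$ to
$\bar\beta\sigma_0^{-1}$ (after renumbering), where $\bar\beta$ is the
conjugate of $\beta$ by the half twist on $n$ strands. In what follows,
all braids that we close up give knots, and $u\in R^\times$ is
arbitrary.

\medskip
\noindent\textsc{Conjugation.}
By \eqref{eq:slide}, we have
$\psi_{\beta_1\beta_2}\delta_1^u=(\psi_{\beta_1}\delta_j^u)\psi_{\beta_2}$
for some $j$. Corollary~\ref{cor:cyclic} and \eqref{eq:any} give
\[
\A(\beta_1\beta_2,u)\simeq\A(\psi_{\beta_2}\psi_{\beta_1}\delta_j^u)
\simeq\A(\beta_2\beta_1,u).
\]

\medskip
\noindent\textsc{Positive stabilization.}
The substitution $f=\psi_{\beta\sigma_n}\delta_n^u$ agrees with
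$\psi_\beta$ on $y_1,\dots,y_{n-1}$, and
\[
f(y_n)=y_{n+1}\cdot\psi_\beta(m_n)u,\qquad f(y_{n+1})=\psi_\beta(y_n).
\]
We can eliminate the index $n+1$. This changes only the image of $y_n$,
which by \eqref{eq:twist} becomes
$\psi_\beta(y_n\cdot m_n)\cdot u=\psi_\beta(y_n)\cdot\mu u$. Hence
$f'=\psi_\beta\delta_n^{\mu u}$, and
$\A(\beta\sigma_n,u)\simeq\A(\beta,\mu u)$ by \eqref{eq:any}.

\medskip
\noindent\textsc{Negative stabilization.}
The substitution $f=\psi_{\beta\sigma_0^{-1}}\delta_1^u$ agrees with
$\psi_\beta$ on $y_2,\dots,y_n$, and
\[
f(y_1)=y_0\cdot\psi_\beta(m_1^{-1})u,\qquad f(y_0)=\psi_\beta(y_1).
\]
Eliminating the index $0$ changes only the image of $y_1$, which becomes
$\psi_\beta(y_1\cdot m_1^{-1})\cdot u=\psi_\beta(y_1)\cdot\mu^{-1}u$.
Hence $\A(\beta\sigma_0^{-1},u)\simeq\A(\beta,\mu^{-1}u)$.

\medskip
So for each $u$, the class of $\A(\beta,u\mu^{-\wri\beta})$ is
unchanged by all three moves. The theorem is the case
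$u=\lambda\mu^{\wri\beta'}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cord}}
\label{ssec:pfcord}

The isomorphism will send $[\gamma]$ to $v_1\gamma w_1$. To make sense
of this, we first read off the knot group from \eqref{eq:h}.

Let $F$ be the free group on symbols $m_1,\dots,m_n$, mapped to the
units of $\PP_I$ by \eqref{eq:m}, and view the words $h_i$ as elements
of $F$. The rules \eqref{eq:psi} are the Wirtinger rules for our
drawing of $\beta$. The strand entering at position $i$ leaves at
position $\tau(i)$. The word $h_i^{-1}$ is the product, in order of
travel, of the meridians of the arcs that it passes under, each raised
to the sign of the crossing. Thus
\[
\pi=\langle m_1,\dots,m_n\mid m_i=h_i^{-1}m_{\tau(i)}h_i\rangle.
\]
Let $z=\tau^{-1}(1)$, and define elements of $F$ by following the knot:
\[
g_1=1,\qquad g_{\tau(i)}=g_ih_i^{-1}\ \ (i\neq z),\qquad
\ell=g_zh_z^{-1}.
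\]
With $m=m_1$, we have $m_i=g_i^{-1}mg_i$ in $\pi$. The element $\ell$ is
the blackboard longitude. It has linking number $-\wri\beta$ with $K$,
so $l=\ell m^{\wri\beta}$.

\begin{proof}[Proof of Theorem~\ref{thm:cord}]
Put $u=\lambda\mu^{-\wri\beta}$ and $f=\psi_\beta\delta_z^u$. By
\eqref{eq:any}, it is enough to identify $\Cord(K)$ with
$H=H_0(\A(f))$. This is the quotient of $\A_I$ by the relations
\begin{equation}
\label{eq:H0}
v_iw_j=f(v_i)w_j,\qquad v_jw_i=v_jf(w_i)\qquad(i,j\in I).
\end{equation}

We first construct $\alpha\colon\Cord(K)\to H$. Call two elements of
$V_I$ equivalent if their products with each element of $W_I$ agree in
$H$, and similarly with $V_I$ and $W_I$ interchanged. This equivalence,
written $\equiv$, is preserved by the action of $F$, and \eqref{eq:H0}
says that $y_i\equiv f(y_i)$. For $v\in V_I$ and $w\in W_I$, we then
have in $H$
\[
vm_iw=(vw_i)(v_iw)-vw=vf(m_i)w=v\,h_i^{-1}m_{\tau(i)}h_i\,w.
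\]
Since $V_I$ and $W_I$ are stable under $F$, it follows that
$v\gamma w\in H$ depends only on the image of $\gamma\in F$ in $\pi$.

For $i\neq z$, the relation $y_i\equiv f(y_i)$ reads
$y_{\tau(i)}\equiv y_i\cdot h_i^{-1}$. Hence $y_i\equiv y_1\cdot g_i$
for all $i$. For $i=z$ it then reads $y_1\cdot\ell\equiv y_1\cdot u$,
and so $y_1\cdot l\equiv y_1\cdot\lambda$ by \eqref{eq:twist}. This,
together with \eqref{eq:twist} and the identities $v_1w_1=1+\mu$ and
$w_1v_1=1+m$, shows that $\alpha[\gamma]=v_1\gamma w_1$ respects the
relations of Definition~\ref{def:cord}.

In the other direction, define $\theta\colon\A_I\to\Cord(K)$ on free
generators by $\theta(v_iw_j)=[g_ig_j^{-1}]$. By relation (1), this
formula also holds for $i=j$. We claim that
\begin{equation}
\label{eq:theta}
\theta(v_i\gamma w_j)=[g_i\gamma g_j^{-1}]\qquad\text{for all }\gamma\in F.
\end{equation}
Put $c_1=1$ and $c_{-1}=\mu^{-1}$. For $\epsilon=\pm1$, we have
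$m_k^\epsilon=c_\epsilon w_kv_k-1$, while relations (2) and (3) give
$[\gamma_1m^\epsilon\gamma_2]
=c_\epsilon[\gamma_1][\gamma_2]-[\gamma_1\gamma_2]$. So if
\eqref{eq:theta} holds for $\gamma$ and all $i,j$, then
\[
\theta(v_im_k^\epsilon\gamma w_j)
=c_\epsilon[g_ig_k^{-1}][g_k\gamma g_j^{-1}]-[g_i\gamma g_j^{-1}]
=[g_ig_k^{-1}m^\epsilon g_k\gamma g_j^{-1}]
=[g_im_k^\epsilon\gamma g_j^{-1}].
\]
The claim follows by induction on word length.

For $i\neq z$, formula \eqref{eq:theta} and the identity
$g_{\tau(i)}h_i=g_i$ show that $\theta$ respects \eqref{eq:H0}. For
$i=z$, we use $h_z=\ell^{-1}g_z$ and
$[\ell\gamma]=[\gamma\ell]=u[\gamma]$ to get
\begin{align*}
\theta(f(v_z)w_j)&=u[\ell^{-1}g_zg_j^{-1}]=\theta(v_zw_j),\\
\theta(v_jf(w_z))&=u^{-1}[g_jg_z^{-1}\ell]=\theta(v_jw_z).
\end{align*}
Thus $\theta$ descends to $H$. Finally, $\theta\alpha[\gamma]=[\gamma]$
by \eqref{eq:theta}, and
$\alpha\theta(v_iw_j)=v_1g_ig_j^{-1}w_1=v_iw_j$ in $H$ because
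$y_i\equiv y_1\cdot g_i$. So $\alpha$ and $\theta$ are inverse
isomorphisms.
\end{proof}

%*********************************************************************
\end{document}
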